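# Pseudoholomorphic curves of every genus in ℝ×(S¹×S²)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Taubes gave a criterion for the existence of pseudoholomorphic punctured spheres with prescribed ends in ℝ×(S¹×S²). We solve the existence problem in every genus. Curves exist exactly when Taubes's positivity condition holds and the genus is at most an explicit integer given by Pick's formula. The proof is independent of the genus zero theorem and corrects it in a degenerate case. It also applies to a general class of torus-invariant almost complex structures.

## 1. Introduction

Let $X=\mathbb R\times S^1\times S^2$ have coordinates $(s,t,\theta,\varphi)$, and put $c=\cos\theta$. Taubes [T1, T2] studies the contact form
$$\alpha=-(1-3c^2)\,dt-\sqrt6\,c(1-c^2)\,d\varphi$$
and the almost complex structure given by $J\partial_s=R$ and $J(\sin\theta\,\partial_\theta)=V$. In the basis $\partial_t,\partial_\varphi$,
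$$R=\frac{(1-3c^2,\ \sqrt6c)}{\sqrt{1+3c^4}},\qquad V=\frac{(-\sqrt6c(1-c^2),\ 1-3c^2)}{\sqrt{1+3c^4}}. \tag{1}$$

Each end of a pseudoholomorphic subvariety has a label $(1,\varepsilon,P)$, $(0,\varepsilon,P)$ or $(-1,\varepsilon,P)$, according as its limiting angle $\theta$ is $0$, lies in $(0,\pi)$, or is $\pi$. Here $\varepsilon$ is the sign of $s$ on the end, and $P\in\mathbb Z^2$ records the periods of $(t,\varphi)$. In the middle case $P$ is a positive multiple of $R$ at the limiting angle.

A data set $\hat A$ consists of these labels and the intersection numbers $\mathfrak c_+,\mathfrak c_-$ with the cylinders $\theta=0,\pi$. We assume the elementary constraints [T2, (1.14), (1.15)]. We also assume that more than one angle occurs, which excludes only the $\mathbb R$-invariant cylinders. Let $\mathcal M_{\hat A,g}$ be the set of irreducible subvarieties with data $\hat A$ whose normalization has genus $g$.

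### Previous results

Taubes described certain discs, cylinders and three-holed spheres in [T1], and counted the double points of the latter. The main existence theorem of [T2], Theorem 1.3, asserts that $\mathcal M_{\hat A,0}\ne\emptyset$ exactly when $\hat A$ has a "positive line graph". The sequel [T3] parametrizes the genus zero moduli spaces. For $g>0$, [T2] gives a local model and a formal dimension, but no existence theorem.

Related work on torus-invariant contact forms, such as [HS, Ge, Y], concentrates on the curves of low index that enter embedded contact homology. I know of no earlier existence criterion in positive genus.

### The result

Write $[a,b]=\det(a,b)$. Give each end the vector $\varepsilon P$ and its limiting angle. Add $\mathfrak c_+$ copies of $(0,1)$ at angle $0$ and $\mathfrak c_-$ copies of $(0,-1)$ at angle $\pi$. List the resulting vectors $v_1,\dots,v_n$, with angles $\theta_i$, in this order:

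1. those at angle $0$, counterclockwise (they lie in an open half-plane);
2. those of type $(0,+)$, by increasing angle;
3. those at angle $\pi$, counterclockwise (they also lie in an open half-plane);
4. those of type $(0,-)$, by decreasing angle.

Ties involve parallel vectors and do not matter. Let $m_i$ be the greatest common divisor of the entries of $v_i$, and set
$$G=1+\frac12\sum_{i<k}[v_i,v_k]-\frac12\sum_i m_i. \tag{2}$$
The $v_i$ sum to zero. If they are the edges of a simple, positively oriented polygon, then $G$ is its number of interior lattice points, by Pick's formula.

Call $\hat A$ *positive* if no end of type $(0,+)$ has an extreme angle, and
$$\Big[R(\theta),\sum_{\theta_i>\theta}v_i\Big]>0\qquad\text{for }\min\theta_i<\theta<\max\theta_i .$$
This is the positive line graph condition; see [T2, (1.17) and Lemmas 5.1, 5.2].

Let $\delta(C)\ge0$ denote the usual count of singularities of $C$ as double points. It vanishes exactly when $C$ is embedded.

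**Theorem A.** *Let $g\ge0$.*

1. *Every $C\in\mathcal M_{\hat A,g}$ satisfies $g+\delta(C)\le G$.*
2. *$\mathcal M_{\hat A,g}$ is non-empty if and only if $\hat A$ is positive and $g\le G$.*
3. *If it is non-empty, it contains an immersed curve with $\delta=G-g$. In particular, the maximal genus is realized by embedded curves.*
4. *If $\hat A$ is positive and the $v_i$ are not all parallel, then $G\ge0$.*

For example, take three ends of type $(0,-)$ with $P=d(-1,2)$, $d(1,-1)$ and $d(0,-1)$. Curves with these ends exist exactly in the genera $0\le g\le (d-1)(d-2)/2$. For the three-holed spheres of [T1], formula (2) agrees with the double point count of [T1, Theorem A.4].

### A correction in genus zero

If all $v_i$ are parallel, then $G<0$ unless $n=2$ and both vectors are primitive. Thus
$$\hat A=\{(0,-,(0,1)),\ (0,-,(0,1)),\ (0,-,(0,-2))\},\qquad \mathfrak c_\pm=0,$$
has empty moduli spaces, although it satisfies all the conditions of [T2, Theorem 1.3] as stated.

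This can be checked directly. The function $f=e^{-\sqrt6s}(1-3c^2)$ would be bounded on such a curve, by [T2, (1.8)], and $dt$ would tend to zero on its ends. On a $J$-holomorphic curve, $dt\wedge df$ is a positive multiple of $|dt|^2$. Stokes' theorem therefore makes $t$ and $f$ constant. So only multiple covers of a cylinder have these ends.

### Method

Section 3 proves the genus bound by an adjunction computation in the spirit of Hutchings [Hu] and Siefring [S2]. Section 5 constructs spheres. It borrows from [T2] the idea of deforming the almost complex structure while fixing the critical values of $\theta$. Here the structure is allowed to depend on the sheet of the curve, so no control of the self-intersections of the initial surface is needed.

Section 6 brings all double points hidden at infinity into the finite part, without perturbing $J$. Section 7 smooths them one at a time, as in Severi's classical argument and its pseudoholomorphic version [Si].

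We use the standard local theory of holomorphic curves [MS] and the Fredholm theory of operators on cylindrical ends [LM, W].

## 2. Torus-invariant structures

Let $U=\mathbb R^2\times T^2$, where $T^2=\mathbb R^2/2\pi\mathbb Z^2$, with coordinates $(s,y,x)$. Fix smooth maps $R,V:\mathbb R\to\mathbb R^2$ such that:

- $[R,V]=1$ and $[R,R']<0$;
- $R$ and $V$ converge exponentially, with all derivatives, as $y\to\pm\infty$, and neither $R(\pm\infty)$ is parallel to a non-zero integer vector.

Define $J\partial_s=R(y)$ and $J\partial_y=V(y)$. The frame (1), with $y=\log\tan(\theta/2)$, is an example. In general $R$ may turn through an arbitrarily large angle.

In conformal coordinates $\sigma+i\tau$ we use the convention $*d\sigma=d\tau$. A map $u=(s,y,x)$ is holomorphic when
$$*dy=[R,dx],\qquad *ds=[dx,V]. \tag{3}$$
Hence $d{*dy}=dy\wedge[R',dx]$. So a non-constant $y$ obeys the strong maximum and minimum principles. By the similarity principle, $\partial y$ has isolated zeros of positive multiplicity.

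Define the energy of $u$ to be
$$\sup_{a\in\mathbb R}\Big(\int_{|s-a|<1}|ds|^2+\int_{|y-a|<1}|dy|^2\Big).$$
A *curve* is a finite energy holomorphic map $u:\dot\Sigma\to U$, where $\dot\Sigma$ is a closed connected Riemann surface $\Sigma$ minus $n$ punctures, with the following properties:

- $y$ is non-constant and has a limit $y_i\in[-\infty,\infty]$ at each puncture;
- each period $v_i=\frac1{2\pi}\oint x_\tau\,d\tau$ is non-zero.

Here $e^{-\sigma-i\tau}$ is a local coordinate centred at the puncture. A curve is *simple* if it is not a multiple cover.

A *data set* is a finite list of pairs $(y_i,v_i)$, with $v_i\in\mathbb Z^2\setminus0$, $\sum v_i=0$ and the $y_i$ not all equal, in which each pair has one of three types:

- *polar*: $y_i=\pm\infty$ and $\pm[R(y_i),v_i]>0$;
- *inner*: $y_i$ is finite and $v_i$ is a positive multiple of $R(y_i)$;
- *convex*: $y_i$ is finite and $v_i$ is a negative multiple of $R(y_i)$.

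Polar and convex pairs are called *outer*, and $n_o$ is their number. Define the ordering, $G$ and positivity as in §1, with $y$ in place of $\theta$. Inner and convex pairs play the roles of types $(0,+)$ and $(0,-)$.

**Theorem B.** *A simple curve of genus $g$ has positive data and satisfies $g+\delta\le G$. Conversely, for positive data and $0\le g\le G$, there is an immersed simple curve of genus $g$ with these data and $\delta=G-g$. Positive data whose vectors are not all parallel have $G\ge0$.*

### Gradient bounds

**Lemma 1.** *For a holomorphic map from the unit disc, all derivatives on a smaller concentric disc are bounded in terms of the energy.*

*Proof.* It suffices to bound the gradient. If there were no bound, rescaling and subtracting constants would give a non-constant limit on $\mathbb C$ with bounded gradient and finite energy. Its component $y$ obeys the weak maximum and minimum principles. Thus $E(r)=\int_{|z|<r}|dy|^2$ satisfies
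$$E(r)\le C\big(1+\operatorname{osc}_{|z|=r}y\big)\le C\big(1+\sqrt{2\pi rE'(r)}\big).$$
If $E$ ever exceeded $C$, this inequality would make it blow up at a finite radius. So $E$ is bounded. The oscillation of $y$ then tends to zero along a sequence of growing circles, and $y$ is constant.

The coefficients in (3) are therefore constant in the limit, and $s$ is harmonic with bounded gradient. Hence $s$ is affine, and finite energy makes it constant. Then $x$ is constant too, a contradiction. ∎

### Orders of vanishing at infinity

For $\kappa\in\mathbb R$ put
$$L_\kappa\zeta=\zeta_\sigma+i\zeta_\tau-i\kappa\operatorname{Im}\zeta .$$
The solutions of $L_\kappa\zeta=0$ of the form $e^{\lambda\sigma}e(\tau)$ are as follows.

- *Order $0$*: real multiples of $1$ or of $ie^{\kappa\sigma}$. If $\kappa=0$, all complex constants occur.
- *Order $k\in\mathbb Z\setminus0$*: real multiples of $\tau$-translates of
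$$e^{\lambda_k\sigma}\Big(-\frac{k}{\lambda_k}\sin k\tau+i\cos k\tau\Big),\qquad \lambda_k=\frac\kappa2-\operatorname{sign}(k)\sqrt{\frac{\kappa^2}4+k^2}.$$

The order is minus the winding number, and a larger order means a smaller exponent.

We use the following case of [S1, Theorem A.1], after multiplying by an exponential. Suppose that $\zeta\not\equiv0$ has at most exponential growth and solves
$$L_\kappa\zeta+\Delta\zeta=0, \tag{4}$$
where the real matrix $\Delta(\sigma,\tau)$ decays exponentially with all derivatives. Then $\zeta=e^{\lambda\sigma}(e(\tau)+o(1))$, with derivatives, for one of the non-zero solutions just listed. This defines $\operatorname{ord}\zeta$.

Zeros of $\zeta$ count positively. If $\zeta$ has no zero on $\sigma=S$, then
$$\#\{\text{zeros with }\sigma>S\}=-\operatorname{wind}\zeta(S,\cdot)-\operatorname{ord}\zeta. \tag{5}$$

### Ends

Fix $\xi\in\mathbb R^2$ parallel to no $v_i$. Put $\kappa_i=[R'(y_i),v_i]$, interpreted as $0$ when $y_i=\pm\infty$. Thus $\kappa_i$ is positive, negative or zero at inner, convex or polar punctures respectively.

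**Lemma 2.** *The pairs $(y_i,v_i)$ of a curve form a data set. At puncture $i$, the curve converges exponentially, with all derivatives, to a linear map*
$$\ell_i(\sigma,\tau)=\mathrm{const}+\big(\sigma[v_i,V(y_i)],\ \sigma[R(y_i),v_i],\ \tau v_i\big).$$

*Proof.* Write $v=v_i$. By Lemma 1, translates of $u$ towards the puncture subconverge modulo constants. Each limit is holomorphic for the constant structure $J(y_i)$ and has bounded derivative, so it is linear. Hence $w=u_\tau-(0,0,v)$ tends to zero, and $[R(y_i),v]=0$ if $y_i$ is finite.

The function $w$ has mean zero on every circle. It solves the linearized equation
$$w_\sigma+J(y)w_\tau+dy(w)\,J'(y)u_\tau=0,$$
whose coefficients converge to constants. On the complex line spanned by $v$, the limit operator is $\partial_\sigma+i\partial_\tau$. Identify the quotient by this line with $\mathbb C$ using $\xi$. Since $Jv=-[v,V]\partial_s-[R,v]\partial_y$, the induced operator on the quotient is $L_{\kappa_i}$.

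On functions of mean zero, the exponents of the limit operator are therefore real and bounded away from zero. So this operator is invertible on the full cylinder for all small exponential weights of either sign. The same holds for small perturbations of it, and the inverses for different weights agree on compactly supported data. Applying this to a cut-off of $w$ shows that $w$ decays exponentially.

The circle means of $u$ now satisfy $\bar u'=-J(\bar y)v+O(e^{-\mu\sigma})$ for some $\mu>0$. In particular,
$$\bar y'=[R(\bar y),v]+O(e^{-\mu\sigma}).$$
A finite $y_i$ is a simple zero of $[R,v]$, so convergence to it is exponential. If $y_i$ is infinite, then $[R(y_i),v]\neq0$. In that case $|y|$ grows linearly, and $J(y)$ again converges exponentially. Integrating proves the lemma. ∎

In particular, curves are proper. The germ at infinity of the image of $\ell_i$ is the *asymptotic cylinder* of the end. The map $\ell_i$ covers it $m_i$ times.

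The bounded vector fields $\xi$ and $J\xi$ commute. They generate an action $\Psi_\zeta$ of $\mathbb C$ on $U$ with holomorphic orbits, in which a real $\zeta$ acts as translation by $\zeta\xi$. Far out, end $i$ is a graph $\Psi_{f_i}(\ell_i)$ with $f_i\to0$.

Suppose one end is the graph of an exponentially decaying function $\zeta$ over another end $u$. In the coordinates $\Psi_\zeta(u(\sigma,\tau))$, the structure $J$ is independent of $\operatorname{Re}\zeta$, acts as $i$ on the $\zeta$-planes, and is the product structure where $\operatorname{Im}\zeta=0$. The graph equation therefore has the form
$$\zeta_\sigma+i\zeta_\tau=A(\sigma,\tau,\zeta,d\zeta)\operatorname{Im}\zeta ,$$
and $A\to i\kappa_i$ exponentially. This is an equation of the form (4).

Thus, when two ends have the same asymptotic cylinder, the difference of their graph functions on a common cover either vanishes identically or has an order $\ge0$.

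At a non-polar puncture $\ell_i$ is itself holomorphic, so $f_i$ has an order $k_i\ge0$. At an inner puncture no solution of order zero decays, so $k_i\ge1$. Set $k_i=0$ at polar punctures.

On a non-polar end, $y-y_i$ is a function of $\operatorname{Im}f_i$ with non-zero derivative. So on every end $\partial y$ has winding number $-k_i$. Counting its zeros gives
$$\#\operatorname{Crit}(y)+\sum_ik_i=2g-2+n. \tag{6}$$

## 3. Necessary conditions

**Proposition 3.** *The data of a curve are positive.*

*Proof.* By the maximum principle, the range of $y$ is $(\min y_i,\max y_i)$. On an inner end $y-y_i$ changes sign, because $k_i\geq1$. So $y_i$ is not extreme.

The function $\Phi(a)=[R(a),\sum_{y_i>a}v_i]$ is continuous. For generic $a$, Stokes' theorem and (3) give
$$2\pi\Phi(a)=\int_{y=a}*dy, \tag{7}$$
and the integrand is positive. Every level in the range of $y$ contains a regular point. A neighbourhood of that point gives a positive lower bound for (7) on all nearby levels. Hence $\Phi>0$ throughout the range. ∎

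Now let $u$ be simple. For each ordered pair of ends $(i,i')$ with the same asymptotic cylinder, form the fibre product of the two coverings of that cylinder. Call its components *overlaps*, omitting the diagonal when $i=i'$.

On an overlap $\mathfrak o$, the difference $\zeta_{\mathfrak o}$ of the two graph functions is not identically zero. Write $\operatorname{ord}\mathfrak o$ for its order. The asymptotic formula shows that the far ends are embedded and disjoint, so $\delta(u)$ is finite.

End $i$ has $m_i-1$ self-overlaps, on which
$$\zeta_{\mathfrak o}=f_i(\sigma,\tau+2\pi l/m_i)-f_i(\sigma,\tau),\qquad 0<l<m_i .$$
These functions have mean zero on circles, so their orders are at least $1$.

**Proposition 4.** *A simple curve satisfies*
$$2(G-g-\delta)=\sum_{\mathfrak o}\operatorname{ord}\mathfrak o-\sum_i(m_i-1)\ \ge0. \tag{8}$$

*Proof.* We compute in two ways the intersection number of $u$ with $u'=u+\epsilon\xi$, for small $\epsilon>0$.

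*First count.* Cut off the ends so far out that no $\zeta_{\mathfrak o}$ has further zeros. The compact part contributes $2\delta$ plus the Euler number of the normal bundle relative to $\xi$. If $u$ has branch points, we first perturb it near them to a symplectic immersion with $\delta$ double points. The bundle $TU=\mathbb R^2\otimes\mathbb C$ is trivial, and $(v_i,\xi)$ is a constant frame. So this Euler number is $-\chi(\dot\Sigma)=2g-2+n$.

The remaining intersections are the solutions of $\zeta_{\mathfrak o}=\epsilon$. Since $\zeta_{\mathfrak o}\to0$, comparing winding numbers shows that there are $\operatorname{ord}\mathfrak o$ of them. Thus
$$u\cdot u'=2\delta+2g-2+n+\sum_{\mathfrak o}\operatorname{ord}\mathfrak o .$$

*Second count.* Straighten the far ends to their linear models, which project to rays in the $(s,y)$-plane. If an end of $u$ and an end of $u'$ lie over the same ray, their periods are parallel, and the circle-valued function $[v_i,x]$ separates them. So we can slide the rays apart without creating intersections. The ordering used in (2) is the counterclockwise order of the rays at infinity.

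Choose points $p',p$ on a large circle in the plane, in this order, just before the first ray. Inside the circle, replace $u$ by the following chain: the chord from $p$ to ray $k$ times a loop of class $v_k$, for every $k$, together with a 2-chain in the torus over $p$. Do the same for $u'$, using $p'$. Each replacement changes the cycle by a compact cycle. This is homologous to a multiple of a torus fibre, which can be moved off the other cycle. So the intersection number is unchanged.

Apart from pairs with parallel periods, which contribute zero, the chord from $p'$ to ray $i$ crosses the chord from $p$ to ray $k$ exactly when $i<k$. The crossing is positive, and $(\partial_s,R,\partial_y,V)$ is an oriented frame, so it contributes $[v_i,v_k]$. Hence
$$u\cdot u'=\sum_{i<k}[v_i,v_k].$$
Comparing the two counts gives (8). ∎

This proves the first assertion of Theorem B.

Suppose the data are positive and all $v_i$ are parallel. If $G\ge0$, then $n=2$, both vectors are primitive, and $G=0$. Take $y_1<y_2$. The equations
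$$x=\tau v_2,\qquad s_\sigma=[v_2,V(y)],\qquad y_\sigma=[R(y),v_2]$$
then give the required embedded cylinder.

**In §§4–7 we assume that the data are positive and that the vectors are not all parallel.** Thus $n\ge3$ and $n_o\ge2$. If $n_o=2$, there is an inner puncture.

## 4. Deformations

Fix $r>2$ and a small $\mu>0$. Consider maps $f=u+\eta$, where $\eta$ lies in $W^{1,r}(\dot\Sigma,\mathbb R^4)$ with weight $e^{\mu\sigma}$, plus cut-off constants on the ends. At non-polar ends the constants must have zero $y$-component. Choose a nowhere vanishing vector field $e$ on $\dot\Sigma$ that is independent of $\sigma$ on the ends, and put
$$\mathcal F(j,f)=df(e)+J(f)\,df(je).$$
This is a smooth map into the weighted $L^r$ space. The complex structure $j$ varies in a finite-dimensional family, supported in a small disc where $u$ is immersed. Zeros of $\mathcal F$ near $u$ are curves with the same data.

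Let $b$ be the number of zeros of $du$, with multiplicity. The image of $du$ extends to a line bundle $T\subset u^*TU$ preserved by the linearized operator, which induces a Cauchy–Riemann operator $D$ on $N=u^*TU/T$ [W, §3]. In the frame $\xi$, the operator $D$ has the form (4) on the ends, and
$$\deg N=2g-2+n-b .$$

The operator on $T$ is Fredholm. By unique continuation, a large enough family of $j$ covers its cokernel, even after requiring sections to vanish at finitely many given points. This has the following consequence.

**(T)** *If $D$ is onto, so is $d\mathcal F$. Any solution of the normal part of the linearized equation lifts to a solution of the whole equation. At finitely many given points, the value of the lift may be any vector with the given normal component.*

Let $Z=\sum Z_p\,p$ be an effective divisor on $\Sigma$, with $Z_p\le1$ at inner punctures. Regard the other points of $Z$ that are not already punctures as punctures with $\kappa=0$. Let $D_Z$ be $D$ with the exponential weights that allow exactly the bounded asymptotic solutions of order $\ge Z_p$ at each $p$. Adding to $Z$ a point that is not an inner puncture crosses two exponents, counted with multiplicity, and so lowers the index by $2$.

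Let $Z'$ be the part of $Z$ away from the inner punctures. The next lemma is a form of automatic transversality; compare [T2, §2] and [W].

**Lemma 5.** *If $b+\deg Z'<n_o$, then $D_Z$ is onto. If $b+\deg Z'=n_o$ and some inner puncture is not in $Z$, then its cokernel has dimension at most one.*

*Proof.* A cokernel element $\phi$ solves the adjoint equation on $K_{\dot\Sigma}\otimes N^{-1}$. On the ends this equation has the form (4), with $\kappa$ replaced by $-\kappa$. The dual weights force $\operatorname{ord}\phi\ge0$ at inner punctures, and $\operatorname{ord}_p\phi\ge1-Z_p$ at all others.

If $n'$ punctures have been added, the bundle has degree $b+n'$ in the cylindrical trivializations. The lower bounds on the orders sum to $n_o+n'-\deg Z'$. Since interior zeros count positively, $\phi\ne0$ implies $b+\deg Z'\ge n_o$.

In the case of equality, every non-zero $\phi$ has order exactly $0$ at the inner punctures. At an inner puncture not in $Z$ it must also decay. So it is asymptotic there to a non-zero real multiple of $ie^{-\kappa\sigma}$. This coefficient embeds the cokernel in $\mathbb R$. ∎

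Comparing indices gives the following.

**Corollary 6.** *Suppose that $b+2<n_o$, or that $b+2=n_o$ and there is an inner puncture. This holds in particular if $u$ is immersed. Let $p,q\in\Sigma$ be points other than inner punctures, possibly equal. Then $D$ and $D_p$ are onto, and $\ker D_p\ne\ker D_{p+q}$.*

When $u$ is immersed we also deform it by graphs. Choose a tubular map on $N$ that equals $\Psi$ on the ends. The equation for a graph to be holomorphic is smooth on the weighted Hölder spaces, with the asymptotic constants allowed above, and its linearization is $D$.

Let $Z$ be zero or a single outer puncture. By the implicit function theorem, each $\eta\in\ker D_Z$ is the derivative at $a=0$ of a path of sections $\zeta_a$ that satisfy the decay condition $Z$ and whose graphs are curves with the same data. Since $\Psi$ is an action, the ends of these curves are the graphs of $f_i+\zeta_a$.

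## 5. Existence in genus zero

At an inner puncture let $\iota_i\in\mathbb R/2\pi\mathbb Z$ be the limit of $[v_i/m_i,x]$. Call a curve of genus zero *generic* if:

- $y$ has $n_o-2$ nondegenerate critical points with distinct values;
- inner punctures of the same height have distinct $\iota_i$.

By (6), there are then no other critical points, $k_i=1$ at inner punctures, and $k_i=0$ at outer ones. Genericity persists under the small deformations of §4.

**Proposition 7.** *There is a generic curve with the given data.*

### Step 1: a tree

We construct a tree $\Gamma$ with a height function $y$. Begin with the interval $[\min y_i,\max y_i]$, called the spine. Assign to each of its endpoints one outer index of that height. Mark each height of an inner index as a bivalent vertex.

For each remaining outer index $i$, attach an edge ending in a leaf of height $y_i$. Attach it to the spine slightly above $y_i$, or slightly below if $y_i$ is maximal. When $y_i$ is infinite, this means at a finite height of large absolute value. Choose the attaching heights to be distinct and different from all the $y_i$. The tree has $n_o-2$ trivalent vertices. Let $o_i$ be the vertex assigned to the index $i$.

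For an edge $e$, let $Q_e$ be the sum of those $v_i$ for which $o_i$ lies in the component of $\Gamma\setminus\operatorname{int}e$ containing the upper endpoint of $e$. If the attaching heights are close enough to the $y_i$, then
$$[R(y),Q_e]>0\quad\text{on the closed edge }e,\text{ except at leaves of finite height}. \tag{9}$$
On the attached edges this follows from $[R,R']<0$, or from the definition of polar data. Near an end of the spine, $Q_e$ is a non-empty sum of vectors to which the same reasoning applies. Elsewhere on the spine it follows from positivity: near an intermediate height $y_i$, the vector $Q_e$ differs from $\sum_{y_k>y}v_k$ only by a multiple of $R(y_i)$.

Choose a function $\chi$ on $\Gamma$ that equals $y$ outside small neighbourhoods of the interior vertices. Near each such vertex $o$, let it be a smooth non-decreasing function of $y$, equal to $y(o)$ on a smaller neighbourhood. For $\rho\in[0,1]$ put
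$$\chi_\rho=(1-\rho)\chi+\rho y,\qquad R_\rho=R(\chi_\rho),\qquad V_\rho=V(\chi_\rho).$$
Inequality (9) also holds for $R_\rho$.

### Step 2: a model

Near an interior vertex $o$, the frame $(R_0,V_0)$ is constant. Take a Riemann sphere with one puncture for each adjacent edge $e$. Give it period $Q_e$ if $e$ is above $o$, and $-Q_e$ otherwise. Add a puncture of period $v_i$ for each inner index at $o$. These periods sum to zero.

Choose harmonic functions $s,y$ with logarithmic poles, with slopes $([v,V_0],[R_0,v])$ at a puncture of period $v$. Then
$$x=\int(R_0\,{*ds}+V_0\,{*dy})$$
is a well-defined map to $T^2$, and (3) holds for the constant frame.

At a trivalent vertex, $y$ has exactly one critical point, which is nondegenerate. We normalize its value to be $y(o)$. At a bivalent vertex, we take $y=y(o)+[R_0,Q_e]\log|z|$ and place the inner punctures on $|z|=1$ with distinct $\iota_i$. In both cases we keep only the part where $y$ is close to $y(o)$.

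Near a leaf we use a circle-invariant half-cylinder, possibly multiply covered:
$$x=\tau Q_e,\qquad s_\sigma=[Q_e,V],\qquad y_\sigma=[R,Q_e].$$

We now join the two pieces at the ends of each edge $e$. On a collar of either piece, use coordinates $(y,\tau)$ and write $x=\tau Q_e+h(y,\tau)$, with $[R_0,x_\tau]>0$. Cut off $h$ by a function of $y$. By (9) and convexity, the inequality persists. Join the pieces by $x=\tau Q_e$, and interpolate $s$ arbitrarily. On the resulting annulus, define the complex structure by $*dy=[R_0,dx]$.

Monotonicity of $[R_0,x]$ along the levels shows that $(y,x)$ embeds this compact annulus in $\mathbb R\times(\mathbb R^2/2\pi\mathbb ZQ_e)$. Hence it also embeds it in $\mathbb R\times T_e$, for some finite cover $T_e$ of $T^2$.

On the annulus write
$$*ds-[dx,V_0]=B_e\,dy+B'_e\,{*dy}.$$
Extend $B_e$ and $B_e'$ to functions on $\mathbb R\times T_e$, supported over a compact subinterval of the open edge. We have now built a punctured sphere that solves, for $\rho=0$,
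$$*dy=[R_\rho,dx],\qquad *ds=[dx,V_\rho]+(1-\rho)(B_e\,dy+B_e'\,{*dy}). \tag{10}$$

Over each edge, (10) is the Cauchy–Riemann equation of an almost complex structure on a finite cover of a slab in $U$. Near each vertex, the structures on the adjacent edges agree and are torus-invariant. For $\rho=1$, (10) is (3).

The maximum principle, Lemma 1, formula (6), property (T) and the first assertion of Lemma 5 apply to (10) with the same proofs. The constants in Lemma 1 are uniform in $\rho$. Lemma 2 applies for $\rho>0$, and its conclusion holds explicitly for the model.

### Step 3: the continuity problem

A *$\rho$-solution* consists of a punctured sphere, a finite energy map $u$ with periods $v_i$, and a continuous surjection $\gamma:\Sigma\to\Gamma$, subject to the following conditions.

- The fibres of $\gamma$ are connected, $y\circ\gamma=y\circ u$, and puncture $i$ maps to $o_i$.
- The function $y$ has one nondegenerate critical point over each trivalent vertex, and no other critical points.
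- The $\iota_i$ are those of the model.
- Equation (10) holds, for some lift of $x$ to $T_e$ over each open edge.

The model is a $0$-solution, and a $1$-solution is a generic curve. It suffices to show that existence of a $\rho$-solution is an open condition on $[0,1]$ and a closed condition on $(0,1]$.

By (6), inner ends have $k_i=1$. So $(y,[v_i/m_i,x])$ is a topological coordinate system on $\Sigma$ near an inner puncture. The preimage under $\gamma$ of a small connected neighbourhood of a point of $\Gamma$ is therefore a disc at a leaf, a pair of pants at a trivalent vertex, and an annulus otherwise. Over a bivalent vertex, the fibre is a core circle of this annulus and passes through its punctures.

### Step 4: openness

The $b$ branch points of a solution are among the $n_o-2$ critical points of $y$. Let $Z$ consist of the remaining critical points and all the inner punctures. Then $b+\deg Z'=n_o-2$, so $D_Z$ is onto. Hence the nearby solutions $(\rho,j,f)$ of (10) form a manifold.

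The derivative of a critical value in the direction $\eta$ is $dy(\eta)$ at the critical point. At an immersed critical point this is a non-zero functional on $N$. At a branch point it is non-zero on $T$, because the critical point is nondegenerate. The derivative of $\iota_i$ is a non-zero multiple of the normal asymptotic constant.

Surjectivity of $D_Z$ and (T) now show that $\rho$, the critical values and the $\iota_i$ together define a submersion on this manifold. So we can vary $\rho$ while fixing the critical values and the $\iota_i$.

No new critical points appear, by (6). One regular level circle over each edge persists. These circles cut the sphere into pieces with the same critical points and punctures, at the same heights, as before. Thus the components of the level sets again form the tree $\Gamma$, and we have $\rho$-solutions for all nearby $\rho$.

### Step 5: an energy bound

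The integral of $*dy$ over a level circle in the edge $e$ is $2\pi[R_\rho,Q_e]$. This bounds the $y$-part of the energy.

For the $s$-part, put $H=\exp(-\int_0^y[R,V'])$. This function is bounded above and below by positive constants, and $(HV)'$ is an exponentially decaying multiple of $R$. On the domain, the form $\lambda=H(\chi_\rho)[dx,V_\rho]$ therefore satisfies
$$|d\lambda|\le Ce^{-|y|/C}|dy|^2 .$$
So $\int|d\lambda|$ is uniformly bounded.

Let $\psi$ be any translate of a fixed smooth non-decreasing step function. Stokes' theorem and Lemma 2 give $\int\psi'(s)\,ds\wedge\lambda\le C$. By (10), we have $ds\wedge\lambda\ge C^{-1}|ds|^2$, up to an error $C|dy|^2$ supported in a fixed bounded range of $y$. Hence the energy of $\rho$-solutions is uniformly bounded.

### Step 6: closedness

Let $(u_l,\gamma_l)$ be $\rho_l$-solutions with $\rho_l\to\rho>0$. Give $\Gamma$ the length metric $|d\tanh y|$. The integrals $\int|d\tanh y|^2$ are uniformly bounded. By Lemma 1, any conformally embedded cylinders whose lengths tend to infinity therefore contain circles $L_l$, at distance at least $1$ from their boundaries, with
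$$\sup_{L_l}|d\tanh y|\to0. \tag{11}$$

**Claim.** *Suppose that such circles satisfy (11) and are non-contractible in the punctured spheres. After passing to a subsequence, $L_l$ bounds a disc containing exactly one puncture $i$, and the image of this disc under $\gamma_l$ shrinks to $o_i$. If $i$ is inner, then $[v_i/m_i,x]\to\iota_i$ on $L_l$.*

*Proof.* We may assume that $\gamma_l(L_l)$ shrinks to a point $o$. If $o$ is a leaf, then $L_l$ lies in a once-punctured disc and the claim is immediate.

Otherwise $dy\to0$ along $L_l$, while $dx$ is bounded there. The period of $L_l$ is a partial sum of the $v_i$, so we may assume it is constant. Integrating $*dy=[R_{\rho_l},dx]$ shows that this period is a multiple of $R_\rho(o)$. By (9), it is not congruent to $\pm Q_e$ modulo $R_\rho(o)$ for any edge $e$ containing $o$.

By the description of the preimages in Step 3, only one possibility remains. The vertex $o$ is bivalent, and $L_l$ bounds a disc in the corresponding annulus. This disc contains at least one puncture $i$.

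On the disc, $[v_i/m_i,x]$ has a continuous real-valued branch. Its oscillation on $L_l$ tends to zero, by (10). Each enclosed puncture lies on an arc of the level $y=y(o)$ inside the disc, with both endpoints on $L_l$. The branch is monotone along that arc. So the values of $\iota$ at the enclosed punctures differ by $o(1)$ from its values on $L_l$. Since they are fixed and distinct, only one puncture is enclosed. ∎

The claim excludes long cylinders with at least two punctures on each side. So the punctured spheres subconverge in their moduli space, and we identify them by diffeomorphisms converging to the identity. By Lemma 1, the $\gamma_l$ subconverge away from the punctures.

The convergence is in fact uniform on $\Sigma$. Otherwise, at some puncture $i$, there would be points with $\sigma=\sigma_l\to\infty$ that map outside a fixed neighbourhood of $o_i$. Applying the claim to circles in $\sigma_l/2<\sigma<\sigma_l$ gives a contradiction.

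The limit $\gamma$ is therefore surjective and sends puncture $i$ to $o_i$. Its fibres are connected. Indeed, for the ball $B_\epsilon$ about a point $o$ and large $l$, the connected set $\gamma_l^{-1}(B_\epsilon)$ lies between $\gamma^{-1}(o)$ and $\gamma^{-1}(B_{2\epsilon})$.

Surjectivity of $\gamma$ and the gradient bounds show that $y\circ u_l$ is locally bounded. After translating in $s$, the $u_l$ subconverge in $C^\infty_{\rm loc}$ to a finite energy map $u$. The lifts to the compact tori $T_e$ subconverge too. So $u$ solves (10) and has the required periods and limiting heights, and Lemma 2 applies to it. Applying the claim to circles $\sigma=\sigma_l$, with $\sigma_l\to\infty$ sufficiently slowly, shows that $u$ has the required $\iota_i$.

Finally, uniform convergence of $\gamma_l$ keeps the critical points away from the punctures. They converge to $n_o-2$ distinct critical points over the trivalent vertices. By (6), these are nondegenerate and there are no others. So $u$ is a $\rho$-solution. This proves Proposition 7. ∎

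## 6. A sphere with $G$ double points

**Proposition 8.** *There is an immersed simple curve of genus zero with $\delta=G$. In particular, $G\ge0$.*

*Proof.* **Generic curves are simple.** Write a generic curve as $u=u'\circ\phi$, with $u'$ simple.

Suppose there is an inner puncture. No other puncture has the same asymptotic cylinder, so it is alone in its fibre of $\phi$. It is unramified because $k_i=1$. Hence $\deg\phi=1$.

Suppose there is no inner puncture. Then $u'$ has at least three punctures, all with $k_i=0$. By (6), $y\circ u'$ has a critical point. The critical points of $y\circ u$ are nondegenerate with distinct values, so this point has a single, unramified preimage. Again $\deg\phi=1$.

**Some generic curve is immersed.** Choose a generic curve with $b$ minimal, and suppose it has a branch point $p$.

We first check the hypothesis of Corollary 6. We know that $b\le n_o-2$. If equality holds and there is no inner puncture, then $\deg N=0$. Non-zero elements of $\ker D$ then have no zeros, so $\dim\ker D\le2$.

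But the translations in $s$ and $x$ give three independent elements of $\ker D$. To see this, suppose that $a\partial_s+w$, with $w\in\mathbb R^2$, is everywhere tangent to $u$. Looking at the ends shows that $w$ is parallel to every $v_i$, so $w=0$. Then $a=0$, because $y$ is non-constant.

So Corollary 6 applies with $q=p$. Together with (T), it gives a path of curves $u_a$ whose derivative $\eta$ vanishes at $p$, while the normal part of $\eta$ has a simple zero there. The nondegenerate critical point $p$ of $y$ moves along a smooth path $p_a$. Minimality of $b$ forces $du_a(p_a)=0$. Differentiating gives
$$\nabla du(\dot p)+d\eta(p)=0 .$$
The first term takes values in $T_p$, whereas the second has non-zero normal part. This is a contradiction.

**The bound is attained.** Among immersed generic curves choose $u$ with $\delta$ maximal. This is possible by Proposition 4.

Suppose $\delta<G$. By (8), there is either a self-overlap of order at least $2$, or an overlap of distinct ends of order at least $1$. The ends involved are outer, because inner ends have distinct asymptotic cylinders and have $k_i=1$.

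Call these ends $i,i'$ and the overlap $\mathfrak o$. By Corollary 6, choose $\eta\in\ker D_i\setminus\ker D_{i+i'}$. Let $\zeta_a$ be a corresponding graph deformation, with order at least $1$ at $i$.

On any fixed circle, $\zeta_a/a\to\eta$. By (5), for small $a\ne0$ the order of $\zeta_a$ at $i'$ is at most that of $\eta$. Here a non-zero limit counts as order zero. We consider the two cases.

If $i=i'$, then $\zeta_a$ has order exactly $1$ at $i$. So does
$$\zeta_a(\sigma,\tau+2\pi l/m_i)-\zeta_a(\sigma,\tau),\qquad 0<l<m_i,$$
by the explicit form of the leading term. This term dominates $\zeta_{\mathfrak o}$. So the difference of the deformed sheets has order $1$.

If $i\ne i'$, then $\zeta_a$ has order $0$ at $i'$ and order at least $1$ at $i$. On a common cover, terms of order zero dominate all terms of positive order. So the difference of the deformed sheets has order $0$.

In either case the winding number of the difference at infinity has changed. Its winding number on a fixed distant circle has not. The difference therefore vanishes somewhere beyond that circle, which gives a new double point. The old double points persist with their total multiplicity. This contradicts the maximality of $\delta$. ∎

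## 7. Raising the genus

**Proposition 9.** *Suppose there is an immersed simple curve of genus $g$ with $\delta=G-g>0$. Then there is an immersed simple curve of genus $g+1$, with the same data and $\delta=G-g-1$.*

*Proof.* **Finding a transverse double point.** Among the curves in the hypothesis, choose $u$ with the largest number of pairs $\{p,q\}$ such that $p\ne q$ and $u(p)=u(q)$. By positivity of intersections and Proposition 4, nearby curves also have $\delta=G-g$. By maximality, each pair persists as a single pair with the same multiplicity.

Suppose that a pair has multiplicity $k\ge2$, so that its two branches are tangent. Corollary 6 gives a deformation whose normal derivative vanishes at $p$ but not at $q$. Write the two branches as graphs over their common tangent plane, and let $h_a(z)$ be their difference. Then
$$h_0(z)=Cz^k+O(|z|^{k+1}),\quad C\ne0,\qquad \partial_ah_a(0)|_{a=0}\ne0 .$$
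The tangency persists, so there are points $z_a\to0$ with $h_a(z_a)=0$ and $dh_a(z_a)=0$. The first equation gives $|a|=O(|z_a|^k)$. The second gives $|z_a|^{k-1}=O(|a|)$. These are incompatible for small $a\ne0$. So every pair is transverse. Fix one pair $\{p,q\}$.

**Smoothing it.** Restrict $\mathcal F$ to maps with $f(p)=f(q)$. Its derivative at $u$ is still onto, by (T) and the equality $T_p\oplus T_q=\mathbb R^4$.

Choose holomorphic coordinates $z$ at $p$ and $w$ at $q$, on unit discs where $j$ is fixed. Let $\beta$ be a radial cut-off equal to $1$ on the half-size disc. Put $J_0=J(u(p))$ and
$$\bar\partial_0f=df(e)+J_0\,df(je).$$
For small $\epsilon>0$ and $\epsilon\le|z|\le1$, define
$$h(z)=f(w=\epsilon^2/z)-f(q),\qquad f^\epsilon=f+\beta h .$$
Define a modified operator by
$$\mathcal F_\epsilon(j,f)=\begin{cases}\bar\partial_0f,&|z|<\epsilon,\\[2pt] \mathcal F(j,f^\epsilon)-\beta\,\bar\partial_0h,&\epsilon\le|z|\le1.\end{cases}$$
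Make the symmetric definitions near $q$, and set $f^\epsilon=f$ and $\mathcal F_\epsilon=\mathcal F$ elsewhere. The operators $\mathcal F_\epsilon$ act between fixed Banach spaces.

The second line of the definition equals
$$\bar\partial_0f+(J(f^\epsilon)-J_0)\,df^\epsilon(je),$$
plus a term linear in $h$ and bounded by $C|d\beta||h|$. The Sobolev inequality and a change of variables give, for $\varrho\geq\epsilon$,
$$\|h\|_\infty\le C\epsilon^{1-2/r}\|df\|_{L^r(|w|\le\epsilon)},\qquad \|dh\|_{L^r(|z|\ge\varrho)}\le(\epsilon/\varrho)^{2-4/r}\|df\|_{L^r(|w|\le\epsilon)} .$$
The same estimates hold for variations of $f$.

On $|z|\le\sqrt\epsilon$, the coefficient $J(f^\epsilon)-J_0$ and the $L^r$ norms of $df$ and $dh$ are small when $\epsilon$ is small and $f$ is near $u$. On $|z|\ge\sqrt\epsilon$, use the second estimate with $\varrho=\sqrt\epsilon$. It follows that
$$\mathcal F_\epsilon(u)\to0,\qquad \|d\mathcal F_\epsilon(j,f)-d\mathcal F(u)\|\to0,$$
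as $\epsilon\to0$ and $(j,f)$ tends to the original curve. Using a fixed right inverse of $d\mathcal F(u)$, the contraction principle gives zeros of $\mathcal F_\epsilon$ that converge to $u$.

At such a zero, $f$ is $J_0$-holomorphic on the two discs of radius $\epsilon$. Hence $\bar\partial_0h=0$, and $f^\epsilon$ is $J$-holomorphic outside those discs. Remove the discs and glue their boundaries by $zw=\epsilon^2$. On the seam, both definitions of $f^\epsilon$ equal $f(z)+f(w)-f(p)$. So $f^\epsilon$ is a $W^{1,r}$ solution on the glued surface, and hence is smooth. It is a curve of genus $g+1$ with the same data.

**Counting double points.** The new curve is uniformly close to $u$, and $C^1$-close on compact sets away from $p$ and $q$. Since $u$ is proper, an injective point of $u$ persists. So the new curve is simple.

Every self-intersection other than $\{p,q\}$ persists with its total multiplicity. This includes any third branch through $u(p)$, whose intersection number with the new annulus is the sum of its intersection numbers with the two old discs. Thus double points alone contribute at least $G-g-1$ to $\delta(f^\epsilon)$.

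Proposition 4 gives $\delta(f^\epsilon)\le G-g-1$. So equality holds and there are no branch points. ∎

Propositions 8 and 9 give the required curves in every genus $0\le g\le G$. This completes the proof of Theorem B.

## 8. Proof of Theorem A

Identify $U$ with the complement in $X$ of the cylinders $\theta=0,\pi$.

Let $C\in\mathcal M_{\hat A,g}$. By [T1, Propositions 2.2 and 2.3], its normalization has finitely many ends, each converging exponentially to a cover of a cylinder over a Reeb orbit. In particular, the ends are conformally punctured discs. By [T2, (1.9)], $C$ meets the two polar cylinders in finitely many points.

Removing these points gives a simple curve in $U$. Its period at an end of $C$ is $\varepsilon P$. At an intersection of multiplicity $m$ with $\theta=0$ or $\theta=\pi$, its period is $(0,m)$ or $(0,-m)$ respectively. Its energy is finite: the $s$-part by the asymptotics, and the $y$-part by (7).

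Replacing $(0,\pm m)$ by $m$ copies of $(0,\pm1)$ changes neither positivity nor $G$. So $\hat A$ is positive, and (8) holds with $\delta$ counting the singularities in $U$.

To include the singularities on the polar cylinders, repeat the first count of Proposition 4 in $X$, on small discs about the preimages of one polar intersection point. The complex determinant of the frame $(\partial_t,\partial_\varphi)$ vanishes to order $m_i$ on the $i$-th disc. So the relative normal Euler number of that disc is $m_i-1$. The orders of the overlaps at this point therefore sum to
$$2\delta_{\rm loc}+\sum_i(m_i-1),$$
where $\delta_{\rm loc}$ is the contribution of the point to $\delta(C)$. Substituting in (8) gives $g+\delta(C)\le G$. This proves assertion 1 and the necessity in assertion 2.

Conversely, let $\hat A$ be positive and $g\le G$. Apply Theorem B to the list $v_1,\dots,v_n$ of §1. At each of the $\mathfrak c_++\mathfrak c_-$ added punctures, Lemma 2 shows that $s$ and $t$ converge and that $\theta$ tends to a pole. The singularity is removable in $X$, and the intersection multiplicity with the polar cylinder is one. At every other puncture $|s|\to\infty$, and the end has the prescribed label. The integral of $d\alpha$ is finite by Stokes' theorem.

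The closure of the image therefore lies in $\mathcal M_{\hat A,g}$. It already has $\delta=G-g$ inside $U$, so by assertion 1 it has no singularities on the polar cylinders. This proves assertions 2 and 3. Assertion 4 is the last statement of Theorem B. ∎
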